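\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{times}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cthm}{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{dfn*}{Definition}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\newcommand{\opn}{\operatorname}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\bx}{\bar{\mathbf{x}}}
\newcommand{\by}{\bar{\mathbf{y}}}
\newcommand{\amp}{\operatorname{amp}}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the characterization of sequence-regular DG-rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,\bar{\m})$ be a commutative noetherian local DG-ring with bounded cohomology.
Shaul proved that $\bar{\m}$ is generated by an $A$-regular sequence if and only if $A$ is Cohen--Macaulay and the ring $\HH^0(A)$ is regular.
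We give a short, self-contained proof of this theorem.
It uses only the long exact sequence of a mapping cone and elementary commutative algebra.
The main step is to estimate the amplitude of a single Koszul complex in two ways.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of \cite{ShSeq},
which identifies the commutative DG-rings that play the role of regular local rings.

A noetherian local ring is regular precisely when a regular sequence generates its maximal ideal.
Regular sequences over commutative DG-rings were studied by Minamoto \cite{Mi} and Shaul \cite{ShCM,ShKos},
after earlier work of Christensen \cite{ChrI,ChrII} on complexes over rings.
This led Shaul to the following notion, whose terms are explained in Section \ref{sec:prelim}.

\begin{dfn*}
A commutative noetherian local DG-ring $(A,\bar{\m})$ with bounded cohomology is sequence-regular if some $A$-regular sequence generates $\bar{\m}$.
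\end{dfn*}

He showed in \cite[Corollary 4.1]{ShSeq} that the localization theorem of Auslander, Buchsbaum and Serre holds for this class.

\begin{cthm}[Shaul]\label{cthm:local}
If $(A,\bar{\m})$ is a sequence-regular local DG-ring,
then so is $A_{\bar{\p}}$, for every $\bar{\p}\in\opn{Spec}(\HH^0(A))$.
\end{cthm}

It is deduced from the following characterization, \cite[Theorem 3.4]{ShSeq}, which is the central result of that paper.

\begin{cthm}[Shaul]\label{cthm:main}
For a commutative noetherian local DG-ring $(A,\bar{\m})$ with bounded cohomology, the following are equivalent:
\begin{enumerate}
\item $A$ is sequence-regular.
\item $A$ is a Cohen--Macaulay DG-ring, and $\HH^0(A)$ is a regular local ring.
\end{enumerate}
\end{cthm}

The Cohen--Macaulay condition in (2) is a condition at every prime of $\HH^0(A)$.
For a general DG-ring it does not follow from the same condition at the maximal ideal \cite[Example 8.3]{ShCM}.

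Theorem \ref{cthm:main} has been applied in later work, for instance by Ning and Yang \cite{NY},
but the original proof is the only one known to us.
That proof quotes more than a dozen results from \cite{ShCM,ShKos}.
Among them are the bound of sequential depth by dimension,
the theory of associated primes of DG-modules,
the computation of depth by Koszul complexes,
and a formula for the sequential depth of an ideal in a Cohen--Macaulay DG-ring.
To pass from $\bar{\m}$ to the other primes, it runs an induction on sequential depth which uses that $\HH^0(A)$ is catenary.

We replace all of this by one computation.
Adjoining an element of $\bar{\m}$ to a Koszul complex preserves the amplitude if the element is regular, and raises it by one otherwise.
Now let $\bx$ be an $A$-regular sequence of length $n$, and let $\by$ be a system of parameters of $\HH^0(A)$, of length $d$.
Adjoining the two sequences in the two possible orders gives
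\[
\amp K(A;\by)+n=\amp K(A;\bx,\by)\le \amp A+d.
\]
This shows at once that $n\le d$, and that if $n=d$ then every system of parameters is $A$-regular.
The theorem follows by making suitable choices of $\by$.
No derived functors, local cohomology or associated primes appear, and no result about DG-rings is quoted.

The paper is arranged as follows.
Section \ref{sec:prelim} gives the definitions and lists the facts about noetherian rings that we use.
Section \ref{sec:lcm} proves the inequality above and applies it to localizations of local-Cohen--Macaulay DG-rings.
In Section \ref{sec:main} we prove Theorem \ref{cthm:main} and deduce Theorem \ref{cthm:local}.

We end the introduction with the sources of the ideas.
The detection of regular sequences by amplitude (Lemma \ref{lem:amp}) is due to Minamoto \cite[Lemma 2.13]{Mi},
and it is also used in \cite{ShSeq}; for complexes over rings, compare \cite{ChrI}.
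Forming the Koszul complex on two sequences in both orders is the classical way to show that Koszul depth does not depend on the generators of an ideal;
see \cite[Section 1.6]{BH}, and \cite{Iy} for complexes.
Our localization step follows the textbook argument for Cohen--Macaulay rings \cite[Section 2.1]{BH},
and the use of the support of the lowest cohomology module in this step comes from \cite{ShCM,ShSeq}.
What we add is the observation that these devices, applied to a system of parameters, suffice for the whole theorem.

\section{Preliminaries}\label{sec:prelim}

Our definitions are those of \cite[Section 1]{ShSeq}.

\subsection{Commutative DG-rings}

Every DG-ring $A=\bigoplus_{i\le 0}A^i$ is unital and graded-commutative, with odd elements of square zero and a differential $\partial$ of degree $1$.
It is \emph{noetherian} if $\HH^0(A)$ is a noetherian ring and each $\HH^i(A)$ is a finitely generated $\HH^0(A)$-module.
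From now on, a \emph{local DG-ring} $(A,\bar{\m})$ means a noetherian DG-ring with bounded cohomology such that $\HH^0(A)$ is local with maximal ideal $\bar{\m}$.
For such $A$ we put
\[
\inf A=\min\{i\mid \HH^i(A)\ne0\},\qquad \amp A=-\inf A.
\]
The second number is the usual amplitude, because the top cohomology of $A$ is in degree $0$.
Elements and ideals of $\HH^0(A)$ are written with a bar.

\subsection{Koszul complexes and regular sequences}

Let $(A,\bar{\m})$ be a local DG-ring, and let $\bx=\bar{x}_1,\dots,\bar{x}_n$ be a sequence in $\bar{\m}$, with lifts $x_i\in A^0$.
The Koszul complex
\[
K(A;\bx)=K(A^0;x_1,\dots,x_n)\otimes_{A^0}A
\]
is the DG-ring obtained by adjoining to $A$ exterior variables $e_1,\dots,e_n$ of degree $-1$ with $\partial e_i=x_i$.
For $n=0$ it is $A$.
Other lifts have the form $x_i+\partial b_i$ with $b_i\in A^{-1}$,
and the change of variables $e_i\mapsto e_i+b_i$ shows that they give an isomorphic DG-algebra over $A$.
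Directly from the construction, $\HH^0(K(A;\bx))=\HH^0(A)/(\bx)$, and for a second sequence $\by$ in $\bar{\m}$,
\begin{equation}\label{eqn:swap}
K(K(A;\bx);\by)\cong K(A;\bx,\by)\cong K(K(A;\by);\bx).
\end{equation}
Here and below we keep the same name for an element of $\HH^0(A)$ and for its image in a quotient or a localization.

For one element, $K(A;\bar{x})$ is the cone of multiplication by $x$ on $A$.
Thus there are exact sequences
\begin{equation}\label{eqn:cone}
0\to \HH^i(A)/\bar{x}\HH^i(A)\to \HH^i(K(A;\bar{x}))\to (0:_{\HH^{i+1}(A)}\bar{x})\to0 .
\end{equation}
By induction on $n$, they show that $K(A;\bx)$ is again a local DG-ring.

An element $\bar{x}\in\bar{\m}$ is \emph{$A$-regular} if it acts injectively on $\HH^{\inf A}(A)$.
The sequence $\bx$ is \emph{$A$-regular} if $\bar{x}_i$ is $K(A;\bar{x}_1,\dots,\bar{x}_{i-1})$-regular for each $1\le i\le n$.
In particular, an initial segment of an $A$-regular sequence is $A$-regular.

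\subsection{Localization}

Given $\bar{\p}\in\opn{Spec}(\HH^0(A))$ with preimage $\p\subseteq A^0$, one sets $A_{\bar{\p}}=A\otimes_{A^0}A^0_{\p}$.
Localization is exact, so $\HH^i(A_{\bar{\p}})=\HH^i(A)_{\bar{\p}}$, and $A_{\bar{\p}}$ is a local DG-ring.
For a sequence $\bx$ in $\bar{\p}$ we have $K(A_{\bar{\p}};\bx)=K(A;\bx)\otimes_{A^0}A^0_{\p}$, and hence
\begin{equation}\label{eqn:loc}
\HH^i(K(A_{\bar{\p}};\bx))=\HH^i(K(A;\bx))_{\bar{\p}}.
\end{equation}
Taking $\bar{\p}=\bar{\m}$, we see that $A$ and $A_{\bar{\m}}$ have the same regular sequences.

\subsection{Cohen--Macaulay DG-rings}

A local DG-ring $(A,\bar{\m})$ is \emph{local-Cohen--Macaulay} if $\bar{\m}$ contains an $A$-regular sequence of length $\dim \HH^0(A)$.
(We will see in Proposition \ref{prop:key} that there is never a longer one.)
It is \emph{Cohen--Macaulay} if $A_{\bar{\p}}$ is local-Cohen--Macaulay for every $\bar{\p}\in\opn{Spec}(\HH^0(A))$.
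It has \emph{constant amplitude} if the support of $\HH^{\inf A}(A)$ is all of $\opn{Spec}(\HH^0(A))$.

\subsection{Noetherian local rings}

A noetherian local ring of dimension $d$ has a \emph{system of parameters}, that is, $d$ elements generating an ideal whose radical is the maximal ideal \cite[Theorem 13.4]{Mat}.
The ring is \emph{regular} if $d$ elements generate the maximal ideal itself.
Apart from Nakayama's lemma and prime avoidance, the proof of Theorem \ref{cthm:main} needs two classical results:
\begin{itemize}
\item Krull's height theorem: a prime which is minimal over an ideal generated by $r$ elements has height at most $r$ \cite[Theorem 13.5]{Mat}.
\item A regular local ring is an integral domain \cite[Theorem 14.3]{Mat}.
\end{itemize}

\section{Systems of parameters in local-Cohen--Macaulay DG-rings}\label{sec:lcm}

In this section we show that every system of parameters of a local-Cohen--Macaulay DG-ring is a regular sequence, and we use this to localize.
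We start from Minamoto's amplitude criterion, and include its proof.

\begin{lem}\label{lem:amp}
Let $(A,\bar{\m})$ be a local DG-ring, and let $\bx=\bar{x}_1,\dots,\bar{x}_n$ be a sequence in $\bar{\m}$. Then
\[
\amp A\le \amp K(A;\bx)\le \amp A+n.
\]
Equality holds on the left if and only if $\bx$ is $A$-regular.
Equality holds on the right if every $\bar{x}_i$ is nilpotent in $\HH^0(A)$.
\end{lem}
\begin{proof}
Consider first one element $\bar{x}$, and put $s=\inf A$ and $N=\HH^s(A)$.
By \eqref{eqn:cone}, the cohomology of $K(A;\bar{x})$ is zero in degrees below $s-1$, and is $(0:_N\bar{x})$ in degree $s-1$.
In degree $s$ it contains $N/\bar{x}N$, which is non-zero by Nakayama's lemma.
So passing from $A$ to $K(A;\bar{x})$ preserves the amplitude if $\bar{x}$ is $A$-regular, and raises it by exactly one otherwise.
A nilpotent element cannot act injectively on $N\ne 0$, so it raises the amplitude.
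The lemma follows by adjoining $\bar{x}_1,\dots,\bar{x}_n$ one at a time.
\end{proof}

The next result is the heart of the proof.

\begin{prop}\label{prop:key}
Let $(A,\bar{\m})$ be a local DG-ring, and let $d=\dim\HH^0(A)$.
\begin{enumerate}
\item Every $A$-regular sequence has length at most $d$.
\item If $A$ is local-Cohen--Macaulay, then every system of parameters of $\HH^0(A)$ is $A$-regular.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\bx$ be an $A$-regular sequence of length $n$, and let $\by$ be any system of parameters of $\HH^0(A)$.
The members of $\bx$ are nilpotent in $\HH^0(K(A;\by))=\HH^0(A)/(\by)$.
We apply Lemma \ref{lem:amp} to $K(A;\by)$, to $K(A;\bx)$ and to $A$, in this order, and use \eqref{eqn:swap}:
\[
\amp K(A;\by)+n=\amp K(A;\bx,\by)\le\amp K(A;\bx)+d=\amp A+d.
\]
Together with the left inequality of the lemma, this gives
\[
0\le \amp K(A;\by)-\amp A\le d-n,
\]
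which proves (1).
If $A$ is local-Cohen--Macaulay, we may take $n=d$.
Then $\amp K(A;\by)=\amp A$, so $\by$ is $A$-regular by Lemma \ref{lem:amp}.
\end{proof}

\begin{cor}\label{cor:height}
Let $(A,\bar{\m})$ be a local-Cohen--Macaulay DG-ring.
Then every proper ideal $\bar{I}\subseteq\HH^0(A)$ of height $h$ contains an $A$-regular sequence of length $h$.
\end{cor}
\begin{proof}
By Proposition \ref{prop:key}(2), it is enough to find a system of parameters $\bar{y}_1,\dots,\bar{y}_d$ of $\HH^0(A)$ whose first $h$ members lie in $\bar{I}$.
We recall the standard construction.
For $1\le i\le d$, put $\bar{J}_i=\bar{I}$ if $i\le h$ and $\bar{J}_i=\bar{\m}$ if $i>h$, so that $\opn{ht}(\bar{J}_i)\ge i$.
Suppose that $\bar{y}_1,\dots,\bar{y}_{i-1}$ have been chosen.
The finitely many primes minimal over $(\bar{y}_1,\dots,\bar{y}_{i-1})$ have height at most $i-1$ by Krull's theorem, so none of them contains $\bar{J}_i$.
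By prime avoidance we can choose $\bar{y}_i\in\bar{J}_i$ outside all of them.
A prime containing $\bar{y}_1,\dots,\bar{y}_i$ then strictly contains one of these minimal primes, so by induction it has height at least $i$.
For $i=d$, the only such prime is $\bar{\m}$.
\end{proof}

\begin{thm}\label{thm:constant}
A local-Cohen--Macaulay DG-ring $(A,\bar{\m})$ with constant amplitude is Cohen--Macaulay.
\end{thm}
\begin{proof}
Let $\bar{\p}$ be a prime of $\HH^0(A)$, of height $h$.
By Corollary \ref{cor:height}, it contains an $A$-regular sequence $\by$ of length $h$.
We have
\[
\amp K(A_{\bar{\p}};\by)\le\amp K(A;\by)=\amp A=\amp A_{\bar{\p}}.
\]
The inequality holds by \eqref{eqn:loc}, the first equality by Lemma \ref{lem:amp}, and the second because $\HH^{\inf A}(A)_{\bar{\p}}\ne0$.
Lemma \ref{lem:amp}, applied to $A_{\bar{\p}}$, now shows that $\by$ is $A_{\bar{\p}}$-regular.
Its length is $h=\dim\HH^0(A_{\bar{\p}})$, so $A_{\bar{\p}}$ is local-Cohen--Macaulay.
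\end{proof}

\begin{rem}
Proposition \ref{prop:key}(1) is the inequality of \cite[Corollary 5.5]{ShCM}.
Part (2) is contained in \cite[Proposition 3.2]{ShSeq} when $A$ is assumed to be Cohen--Macaulay with constant amplitude,
and under the same assumptions Corollary \ref{cor:height} follows from \cite[Theorem 3.16]{ShKos}.
Here both are obtained from the hypothesis at $\bar{\m}$ alone, which is why they can be used to prove Theorem \ref{thm:constant} without an induction.
That theorem is \cite[Theorem 2.5]{ShSeq} with the catenary hypothesis removed; see also \cite[Theorem 8.4]{ShCM}.
It is stated in this generality, without a proof, in the preliminary section of \cite{ShKos}.
\end{rem}

\section{Sequence-regular DG-rings}\label{sec:main}

We can now prove Theorem \ref{cthm:main}.

\begin{thm}\label{thm:main}
For a commutative noetherian local DG-ring $(A,\bar{\m})$ with bounded cohomology, the following are equivalent:
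\begin{enumerate}
\item Some $A$-regular sequence generates $\bar{\m}$.
\item $A$ is a Cohen--Macaulay DG-ring, and $\HH^0(A)$ is a regular local ring.
\end{enumerate}
\end{thm}
\begin{proof}
Put $d=\dim\HH^0(A)$.

Assume that an $A$-regular sequence of length $n$ generates $\bar{\m}$.
Then $n\le d$ by Proposition \ref{prop:key}(1), and $d\le n$ by Krull's theorem.
So $n=d$, which says both that $\HH^0(A)$ is regular and that $A$ is local-Cohen--Macaulay.
The annihilator of the non-zero module $N=\HH^{\inf A}(A)$ is a proper ideal containing no $A$-regular element.
By Corollary \ref{cor:height} it has height $0$, and since $\HH^0(A)$ is a domain, it is zero.
As $N$ is finitely generated, its support is therefore $\opn{Spec}(\HH^0(A))$.
Thus $A$ has constant amplitude, and it is Cohen--Macaulay by Theorem \ref{thm:constant}.

Conversely, assume (2).
Then $A_{\bar{\m}}$, and hence $A$, is local-Cohen--Macaulay.
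Since $\HH^0(A)$ is regular, $\bar{\m}$ is generated by a system of parameters,
and this sequence is $A$-regular by Proposition \ref{prop:key}(2).
\end{proof}

\begin{rem}
It would not be enough to follow regular sequences on the module $\HH^{\inf A}(A)$ in place of amplitudes.
Let $k$ be a field and $R=k[[x,y,z]]$.
Let $F$ be the complex $R^3\to R$ given by $(x,y,z)$, placed in degrees $-2$ and $-1$, and let $A=R\ltimes F$ be the trivial extension.
As a complex, $K(A;x,y,z)$ is quasi-isomorphic to $k\otimes_RA$, so its amplitude is $2=\amp A$.
By Lemma \ref{lem:amp}, the sequence $x,y,z$ is $A$-regular, and $A$ is sequence-regular.
However, $\HH^{-2}(A)$ is the second syzygy of $k$ over $R$.
It has depth $2$, so $x,y,z$ is not a regular sequence on it.
\end{rem}

Finally, we deduce Theorem \ref{cthm:local}, as in \cite{ShSeq}.
Only here do we need the classical theorem that a localization of a regular local ring at a prime is regular \cite[Theorem 19.3]{Mat}.

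\begin{cor}
If $(A,\bar{\m})$ is a sequence-regular local DG-ring,
then so is $A_{\bar{\p}}$, for every $\bar{\p}\in\opn{Spec}(\HH^0(A))$.
\end{cor}
\begin{proof}
By Theorem \ref{thm:main}, the DG-ring $A_{\bar{\p}}$ is local-Cohen--Macaulay and the ring $\HH^0(A)$ is regular.
Hence $\HH^0(A_{\bar{\p}})=\HH^0(A)_{\bar{\p}}$ is regular.
Its maximal ideal is generated by a system of parameters, which is $A_{\bar{\p}}$-regular by Proposition \ref{prop:key}(2).
\end{proof}

\end{document}
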